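# Selection of square lattices and quasicrystals in a driven superfluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** A two-dimensional Bose-Einstein condensate with a modulated interaction develops a square density lattice. The existing explanation is a locally stable fixed point for two stripes at a prescribed angle. It leaves open whether the lattice resists further stripes, and why it is preferred to other patterns. Here both questions are answered near the onset of the instability, for the Gross-Pitaevskii equation with weak, number-conserving phonon damping. The coupling between stripes is derived in closed form. For drive frequencies between 1.21 and 7.74 times the chemical potential, every state with three or more stripes is unstable, and the square lattice is the unique global minimum of a Lyapunov function over all numbers, angles and amplitudes of stripes. In a commensurate periodic box it is a nonlinearly stable solution of the full field equation. At lower frequencies the selection changes: for every $N\ge3$ there is a frequency window in which $N$ equally spaced stripes form the global minimum. For $N\ge4$ these are quasicrystals.

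## I. Introduction

An isotropic instability fixes a wavenumber $k_c$ but no direction, so the geometry of the resulting pattern is decided by nonlinear competition. Close to threshold, stripes $A_je^{i\mathbf k_j\cdot\mathbf x}+\mathrm{c.c.}$ with $|\mathbf k_j|=k_c$ and mutual angles $\theta_{jl}$ obey [1]

$$
\frac{dA_j}{dt}=\sigma A_j-\kappa_0|A_j|^2A_j-\sum_{l\ne j}\kappa(\theta_{jl})|A_l|^2A_j . \tag{1}
$$

Depending on $\kappa(\theta)$, this equation favors stripes, lattices or quasiperiodic patterns [2]. Explaining an observed geometry therefore requires deriving $\kappa(\theta)$ and comparing all competitors.

For shaken classical fluids, the coefficients are known to be governed by nonlinear damping and three-wave resonances. Comparisons among equally spaced stripes give a sequence of square, hexagonal and quasiperiodic states [3–5].

In condensates, early work derived an amplitude equation for one stripe and found square, rhombic and eightfold patterns in simulations [6,7]. Liebster *et al.* observed square lattices under a single-frequency drive [8], and later their sound modes [9]. The accompanying theory of Fujii *et al.* [8,10] keeps two stripes and finds a band of stable angles around $90^\circ$. A numerical extension that adds their sum mode favors $90^\circ$ within this band [10]. Neither version admits a third stripe on the resonant ring. Recent numerical work treats the secondary instabilities of a single stripe [11].

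Here I derive Eq. (1) from the Gross-Pitaevskii equation (GPE) for any number of stripes and determine the selected pattern without assuming its symmetry. The key property is that, on the wide-angle side of the three-phonon resonance, the coupling is a power series in $\cos^2\theta$ whose nonconstant coefficients are all positive. The main text gives the coefficients and the selection arguments, and the appendices contain the calculations.

## II. Onset of Patterns in a Damped Condensate

I use units in which $\hbar$, the atomic mass, the mean density and the chemical potential $\mu$ equal one. The field $\Psi=e^{u/2+iS}$ obeys

$$
i\partial_t\Psi=\Big[-\tfrac12\nabla^2+g(t)|\Psi|^2+2(\hat\Gamma S)\Big]\Psi,\qquad g(t)=1+r\sin\omega_dt . \tag{2}
$$

The operator $\hat\Gamma$ multiplies each Fourier mode $\mathbf k\neq0$ by $\Gamma_k$ and removes the mode $\mathbf k=0$. The last term conserves atom number and damps phonons at the rate $\Gamma_k$.

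Since the microscopic damping is not known, I allow

$$
\Gamma_k\propto k^{2a},\qquad 0\le a\le1,
$$

with $\Gamma_k$ held constant beyond a cutoff above $2k_c$. The case $a=0$ is Kostin's friction [12] and corresponds to the constant rate used in Refs. [8,10]. The cases $a=1/2$ and $a=1$ have the wavenumber dependence of Landau and viscous damping.

Write $\Omega=\omega_d/2$, $\epsilon=k_c^2/2$, $\Gamma=\Gamma_{k_c}$ and $\gamma=\Gamma/\Omega$. For small $\gamma$, the uniform state first becomes unstable to a subharmonic mode (Appendix A). To leading order,

$$
\Omega^2=\epsilon(\epsilon+2),\qquad r_c=\frac{2\Gamma\Omega}{\epsilon},\qquad \sigma=\Gamma\Big(\frac r{r_c}-1\Big).
$$

All results refer to the following order of limits: $\omega_d$ and $a$ are fixed, $\gamma>0$ is sufficiently small, and then $r-r_c>0$ is sufficiently small.

## III. Amplitude Equation

An expansion about threshold gives Eq. (1) for any finite set of directions (Appendix B). For weak damping (Appendix C),

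$$
\kappa_0\simeq\frac{\Gamma}{8p}G_0,\qquad \kappa(\theta)\simeq\frac{\Gamma}{8p}G(\theta),\qquad p=\epsilon+2 .
$$

To state $G$, let $c=\cos\theta$ and define

$$
\begin{gathered}
y=1+c,\qquad q=2+c,\qquad z=1+\epsilon y,\qquad w=(2y)^a,\\
d=yz-p=\epsilon cq+c-1,\qquad b=-\frac{(1-a)p}{2(\epsilon+1)}\in(-1,0],\\
J=3\epsilon+5+\tfrac c2+2c^2+2bq .
\end{gathered}
$$

In terms of the two functions

$$
\Pi(c)=\frac{yq}{d}\Big[wp\Big(1+\frac qd\Big)+J\Big],\qquad
X(c)=\frac{2(1-c)}{z}\big[c^2+c+2-\epsilon c+2b(1-c)\big], \tag{3}
$$

the coefficients are

$$
\begin{aligned}
G_0&=\Pi(1)+4p+2+12b,\\
G(\theta)&=2\big[\Pi(c)+\Pi(-c)+X(c)+X(-c)\big]+4p+4 .
\end{aligned} \tag{4}
$$

By symmetry it suffices to consider $0<\theta\le90^\circ$.

The denominator $d$ has one zero $c_r=\cos\theta_r$ in $(0,1)$. At this angle two phonons merge resonantly into a third [6,10]. The angle $\theta_r$ increases with $\epsilon$ from $0$ to $90^\circ$, and passes $60^\circ$ at $\epsilon=2/5$. At $\theta_r$ one has $G=+\infty$, which finite damping rounds into a tall positive peak.

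Appendix D proves four properties for every $a\in[0,1]$.

* **(P1)** For all $\epsilon>0$ and $\theta>\theta_r$, $G(\theta)=G(90^\circ)+\sum_{m\ge1}s_m\cos^{2m}\theta$ with every $s_m>0$.
* **(P2)** For all $\epsilon>0$ and $0\le\theta<\theta_r$, $G(\theta)>G_0$.
* **(P3)** For $\epsilon\le3$, $|G(90^\circ)|<G_0$. For $\epsilon\le2/5$, also $G(90^\circ)>0$.
* **(P4)** For $\epsilon\ge1/6$, $G(60^\circ)>G_0$.

Equation (4) is linear in the damping law, so these properties also hold for positive sums of the allowed power laws.

For $1/6\le\epsilon\le3$, the four properties and the error estimates of Appendix C imply that the exact coefficients at small $\gamma$ satisfy

$$
\kappa(\theta)>\kappa_0\ \ (\theta\le60^\circ),\qquad
\kappa(\theta)>\kappa_\perp\ \ (\theta<90^\circ),\qquad
|\kappa_\perp|<\kappa_0, \tag{5}
$$

where $\kappa_\perp=\kappa(90^\circ)$.

The experiment of Ref. [8] has $\omega_d/\mu\approx4/3$, or $\epsilon\approx1/5$, which lies in this range. For $a=0$, Eq. (4) gives $G(60^\circ)/G_0\approx3.5$ and $G(90^\circ)/G_0\approx0.10$ there.

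## IV. Selection of the Square Fixed Point

Let $I_j=|A_j|^2$, $\kappa_{jj}=\kappa_0$ and $\kappa_{jl}=\kappa(\theta_{jl})$. Equation (1) is the gradient flow $\dot A_j=-\partial\mathcal F/\partial A_j^*$ of

$$
\mathcal F=-\sigma\sum_jI_j+\frac12\sum_{j,l}\kappa_{jl}I_jI_l . \tag{6}
$$

**Result 1.** *Let $\sqrt{13}/3\le\omega_d/\mu\le2\sqrt{15}$, that is, $1/6\le\epsilon\le3$.*

1. *The square lattice is stable against stripes in all other directions.*
2. *Every steady state of Eq. (1) with three or more stripes is unstable. A single stripe is unstable to a perpendicular one.*
3. *Up to translations and rotations, the square lattice is the unique global minimum of $\mathcal F$ over all finite sets of directions and all amplitudes.*
4. *Take any periodic box whose reciprocal lattice contains two perpendicular vectors of length $k_c$. Then the square lattice continues to an exact solution of Eq. (2) with time-periodic density. Up to translations and a global phase, it is asymptotically stable against all small perturbations at fixed atom number.*

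*Stability of the square.* The square has $I_1=I_2=\sigma/(\kappa_0+\kappa_\perp)$. Its two phases correspond to translations. Its two amplitude eigenvalues are $-2\sigma$ and $-2\sigma(\kappa_0-\kappa_\perp)/(\kappa_0+\kappa_\perp)$, both negative. Additional stripes decouple at linear order, and one at angle $\theta$ to a lattice axis grows at the rate

$$
\sigma\left[1-\frac{\kappa(\theta)+\kappa(90^\circ-\theta)}{\kappa_0+\kappa_\perp}\right]. \tag{7}
$$

One of the two angles is at most $45^\circ$, so its coupling exceeds $\kappa_0$. The other coupling exceeds $\kappa_\perp$. The rate is therefore negative.

*Instability of the competitors.* Among any three stripes, two enclose an angle of at most $60^\circ$. Transfer intensity between these two at fixed sum. Along this direction, $\mathcal F$ has second derivative $2(\kappa_0-\kappa_{jl})<0$, so a steady state containing both is linearly unstable. On a single stripe, a perpendicular perturbation grows at the rate $\sigma(1-\kappa_\perp/\kappa_0)>0$.

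*Global minimum.* The same transfer gives a merging argument like that of Motzkin and Straus [13]. By strict concavity, moving the whole intensity of such a pair into the better of its two members strictly lowers $\mathcal F$. Repeating this leaves at most two stripes, with the total intensity $I$ unchanged. Using $\kappa(\theta)\ge\kappa_\perp$,

$$
\mathcal F\ge-\sigma I+\frac{\kappa_0+\kappa_\perp}{4}I^2+\frac{\kappa_0-\kappa_\perp}{4}(I_1-I_2)^2\ge-\frac{\sigma^2}{\kappa_0+\kappa_\perp}, \tag{8}
$$

where $I_1,I_2$ are the remaining intensities. Equality throughout holds only for the square. This proves statements 1–3. Statement 4 is proved in Appendix E.

These statements also fix the long-time dynamics of Eq. (1). Trajectories are bounded by Eq. (8), and bounded trajectories of an analytic gradient flow converge [14]. By the center-stable manifold theorem, those converging to linearly unstable states have measure zero. Suppose the set of directions is invariant under rotation by $90^\circ$, as in a square box. Then almost every initial condition ends in exactly two stripes more than $60^\circ$ apart, however many were excited at first.

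Slightly oblique lattices remain metastable when the directions are held fixed. Their value $\mathcal F=-\sigma^2/[\kappa_0+\kappa(\theta)]$ decreases monotonically toward $90^\circ$ by (P1).

The upper frequency limit is nearly sharp for $a=0$. The sum $G_0+G(90^\circ)$ changes sign at $\omega_d\approx7.9\mu$ [Eq. (D2)], beyond which the square bifurcates subcritically. The lower limit is not optimal, but some lower limit is necessary, as the next section shows.

## V. Emergence of Quasicrystals at Low Frequency

The two-stripe criterion of Ref. [8] finds squares stable at every frequency. As the frequency is lowered, however, $\theta_r$ shrinks and more stripes fit on the ring.

**Result 2.** *For every $N\ge3$ and $a\in[0,1]$ there is a nonempty open interval of drive frequencies with the following property. Over all finite sets of directions and all amplitudes, $\mathcal F$ is minimized only by $N$ stripes of equal intensity spaced by $180^\circ/N$.*

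The proof adapts the linear programming bound for point energies [15,16] to an unknown number of points with unknown weights. Appendix F constructs, in a frequency window, a function

$$
\varphi(\theta)=\sum_{m=0}^{N-1}\varphi_m\cos2m\theta,\qquad\varphi_m>0,
$$

with $\varphi(0)=\kappa_0$ and $\varphi(\theta)\le\kappa(\theta)$. Equality holds exactly at the multiples of $180^\circ/N$. For stripes with orientations $\theta_j$ it follows that

$$
\sum_{j,l}\kappa_{jl}I_jI_l\ \ge\ \sum_{m=0}^{N-1}\varphi_m\Big|\sum_jI_je^{2im\theta_j}\Big|^2\ \ge\ \varphi_0I^2 . \tag{9}
$$

Hence $\mathcal F\ge-\sigma^2/2\varphi_0$. The first inequality is an equality precisely when all mutual angles are multiples of $180^\circ/N$. The second is then an equality precisely when all nonconstant discrete Fourier components of the $N$ intensities vanish, that is, when the intensities are equal. This proves the result.

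For $N=3$ the sufficient condition of Appendix F is $\theta_r<60^\circ$ together with

$$
G(60^\circ)+\tfrac34G'<G_0<9G(90^\circ)-8G(60^\circ)+3G', \tag{10}
$$

where $G'$ is the derivative with respect to $\cos^2\theta$ at $60^\circ$. At $a=0$ and $\epsilon=1/20$, Eq. (4) gives $G_0\approx1792$, $G(60^\circ)\approx154$, $G(90^\circ)\approx19$ and $G'\approx1133$. These values satisfy Eq. (10), so three stripes are selected at $\omega_d\approx0.64\mu$.

For $N\ge4$ the selected state is quasiperiodic, with $2N$ equal momentum peaks. The relative phases of the stripes are not fixed at cubic order.

## VI. Outlook

Near onset, the square lattice is selected because the damped wave generated by two stripes makes them exclude each other up to and beyond $60^\circ$. This leaves room for only two stripes, and their competition is weakest at $90^\circ$. The conclusion is the same for friction-like, Landau-like and viscous damping. The imprinting technique of Ref. [8] could test Eq. (7) with a weak third stripe, and could compare four-peak and six-peak states at about half the frequency used there.

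The results have three limits.

* They concern the vicinity of threshold. Comparing the cubic terms with the nonlinear detuning suggests a range $r/r_c-1=O(\gamma^2)$. The data of Ref. [8] were taken mostly near $r=2r_c$, where stability against all modes is not established here.
* The range of $r$ in statement 4 depends on the box. Long-wavelength modulations of an infinite system [11] are not covered, and Result 2 is a statement about Eq. (1).
* The damping is phenomenological. Models that exchange atoms with a reservoir [6,11] need a separate calculation.

## Appendix A: Critical Mode

Up to a uniform phase, Eq. (2) is equivalent to

$$
\begin{aligned}
\partial_tu&=-\nabla^2S-\nabla u\cdot\nabla S,\\
\partial_tS&=\tfrac14\nabla^2u+\tfrac18|\nabla u|^2-\tfrac12|\nabla S|^2-g(e^u-1)-2\hat\Gamma S .
\end{aligned} \tag{A1}
$$

With $\epsilon_k=k^2/2$, a linear mode obeys the damped Mathieu equation

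$$
\mathcal L_kf\equiv\ddot f+2\Gamma_k\dot f+\epsilon_k(\epsilon_k+2g)f=0 .
$$

Its higher resonance tongues have gain $O(r^2)$, so only the first is reached at $r=O(\gamma)$.

Set $\tau=\Omega t$, $\gamma_k=\Gamma_k/\Omega$, $\eta=\epsilon_kr/2\Omega^2$ and $1+\delta=\epsilon_k(\epsilon_k+2)/\Omega^2$. With primes denoting $d/d\tau$,

$$
f''+2\gamma_kf'+(1+\delta+4\eta\sin2\tau)f=0 .
$$

Near the tip of the tongue, $\delta=O(\gamma^2)$. Insert $f=\cos\tau+\beta\sin\tau+f_s\sin3\tau+f_c\cos3\tau+\dots$ with $\beta=O(\gamma)$. To leading order, the third harmonics give $f_s=\gamma/4$ and $f_c=3\gamma^2/16-\gamma\beta/4$. The first harmonics give

$$
\delta+4\gamma\beta+2\gamma f_s=0,\qquad 2(\eta-\gamma_k)=2\gamma f_c-\delta\beta .
$$

The neutral curve is therefore

$$
\eta=\gamma_k+\frac{(\delta+\gamma^2/2)^2}{8\gamma}+\frac{3\gamma^3}{16}+O(\gamma^4),
$$

and $\partial\eta/\partial\delta=-\beta$ to leading order. The threshold $r\propto\eta/\epsilon_k$ has a unique minimum, at which

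$$
\frac{a-1}{\epsilon}-\frac\beta\gamma\,\frac{2(\epsilon+1)}{\epsilon p}=0 .
$$

This gives $\beta=\gamma b$.

The function $h(\tau)=f(\pi/2-\tau)$ solves the adjoint equation, in which $\Gamma\to-\Gamma$. At threshold, up to $O(\gamma^2)$, one has $\Omega^2=\epsilon p$ and

$$
\begin{aligned}
g&=1+2\gamma p\sin2\tau,\\
f&=\cos\tau+\gamma\big(b\sin\tau+\tfrac14\sin3\tau\big),\\
h&=\sin\tau+\gamma\big(b\cos\tau-\tfrac14\cos3\tau\big).
\end{aligned} \tag{A2}
$$

## Appendix B: Cubic Coefficients

This appendix is exact in $\gamma$. The first-order fields are $u_1=f\phi$ and $S_1=\dot f\phi/2\epsilon$, where $\phi=\sum_jA_je^{i\mathbf k_j\cdot\mathbf x}+\mathrm{c.c.}$ Both $r-r_c$ and the slow time derivative count as $O(A^2)$.

*Second order.* An ordered pair of ring vectors with $\mathbf k_1\cdot\mathbf k_2=2\epsilon c$ drives the mode $\mathbf K=\mathbf k_1+\mathbf k_2$, for which $\epsilon_K=2\epsilon y$ and $\Gamma_K=w\Gamma$. Write its contributions to $u$ and $S$, per product of amplitudes, as

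$$
U_c=\tfrac c2f^2+Z\qquad\text{and}\qquad \dot Z/2\epsilon_K .
$$

The first line of Eq. (A1) then holds identically, and the second becomes

$$
\mathcal L_KZ=\epsilon_K\Big\{\frac{c\dot f^2}{2\epsilon}-\big[\epsilon c(c+\tfrac32)+gy\big]f^2\Big\}. \tag{B1}
$$

No Floquet multiplier equals $+1$ for $K\ne0$. There is thus a unique solution with the period of the drive, even if $K=k_c$. For $\mathbf K=0$, conservation of $\int e^u\,d^2x$ requires $U=-f^2/2$, that is, $Z=0$.

*Third order.* If $\mathbf K+\mathbf k_3$ lies on the ring, then $\mathbf K\cdot\mathbf k_3=-\epsilon_K$. The ordered triple contributes to the two lines of Eq. (A1) the sources

$$
P=-yU_c\dot f-\tfrac12f\dot Z,\qquad
Q=\tfrac12\epsilon yU_cf-\frac{\dot Z\dot f}{4\epsilon}-gU_cf-\tfrac16gf^3 .
$$

Eliminating $S_3$ gives the source $\dot P+2\Gamma P+2\epsilon Q$ for $\mathcal L_{k_c}u_3$.

Let $\langle\cdot\rangle$ denote the time average and set $\tilde h=\dot h-2\Gamma h$. The Wronskian $W=\tilde hf-h\dot f$ is constant. On projecting the source onto $h$, the terms containing $\dot Z$ combine into $W\langle\dot Z\rangle/2=0$. What remains is

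$$
M(c)=\langle U_cB_c\rangle-\frac\epsilon3\langle ghf^3\rangle,\qquad
B_c=y(\tilde h\dot f+\epsilon^2hf)-2\epsilon ghf . \tag{B2}
$$

A triple with $\mathbf K=0$ gives $M_0=\frac{2\epsilon}3\langle ghf^3\rangle$.

Four planar vectors of equal length sum to zero only if they form two opposite pairs. The only resonant terms are therefore $|A_l|^2A_j$. Counting orderings, their weight is $M(1)+2M_0$ for $l=j$ and $2[M(c)+M(-c)+M_0]$ otherwise.

The solvability condition equates their sum to $-W\dot A_j+2\epsilon(r-r_c)\langle hf\sin2\tau\rangle A_j$. This is Eq. (1), with

$$
W\kappa_0=\langle U_1B_1\rangle+\epsilon\langle ghf^3\rangle,\qquad
W\kappa(\theta)=2\langle U_cB_c+U_{-c}B_{-c}\rangle . \tag{B3}
$$

## Appendix C: Weak-Damping Limit

Fourth harmonics of order $\gamma$ do not contribute to the averages at this order and are omitted. Equation (A2) gives $W\simeq\Omega$ and

$$
\begin{aligned}
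f^2&=\tfrac12(1+\cos2\tau)+\gamma(b+\tfrac14)\sin2\tau,\\
f'^2&=\tfrac12(1-\cos2\tau)+\gamma(\tfrac34-b)\sin2\tau,\\
hf&=\tfrac12\sin2\tau+\gamma b,\qquad ghf=hf+\tfrac12\gamma p,\\
\tilde h\dot f/\Omega^2&=-\tfrac12\sin2\tau+\gamma(b+1-\cos2\tau).
\end{aligned}
$$

It follows that $8\langle ghf^3\rangle=\gamma(6b+\frac12+2p)$ and

$$
B_c/\epsilon=-q\sin2\tau+\gamma\big[cp+2b(\epsilon y+c)-yp\cos2\tau\big].
$$

Equation (B1) reads

$$
p(Z''+2\gamma wZ')+4y(\epsilon y+g)Z=y\big\{cpf'^2-[\epsilon c(2c+3)+2gy]f^2\big\}. \tag{C1}
$$

Its solution is $Z=Z_0+Z_2\cos2\tau+\gamma Z_s\sin2\tau$, where

$$
Z_0=-\frac{1+\epsilon cy}{4z},\qquad Z_2=-\frac{y(d+q)}{4d},
$$

$$
4dZ_s=4pwZ_2-y\Big[2b(d+q)+\frac{\epsilon c^2-2c+1}2+\frac{2p(\epsilon y+c)}z\Big].
$$

Averaging gives

$$
\begin{aligned}
\frac{8\langle U_cB_c\rangle}{\epsilon\gamma}
&=-q\big[4Z_s+c(2b+\tfrac12)\big]+(8Z_0+2c)\big[cp+2b(\epsilon y+c)\big]-yp(4Z_2+c)\\
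&=\Pi(c)+X(c)+\tfrac q2+yp+6bc .
\end{aligned} \tag{C2}
$$

The second line uses $\epsilon y+c=z-1+c$, $\ p/(dz)=y/d-1/z$ and $\epsilon cq=d+1-c$. Substitution into Eq. (B3) yields Eq. (4).

*Errors away from resonance.* In Eq. (C1), the harmonic $e^{2im\tau}$ has the undamped denominator $4(yz-m^2p)$. For $m\ge2$ it cannot vanish, since $yz\le4\epsilon+2<4p$. For $m=0$, the factor $y$ cancels from the averaged equation. Hence $8p\kappa/\Gamma=G+O(\gamma)$ uniformly outside any neighborhood of $\theta_r$.

The same estimate holds for complex $c$ in compact subsets of $|c|<c_r$, where both sides are analytic and even. Derivatives with respect to $\cos^2\theta$ therefore converge there as well. In particular, the strict minimum at $90^\circ$ persists at small $\gamma$.

*Errors near resonance.* Write the second harmonic of $Z$ as $\mathrm{Re}(\hat Ze^{2i\tau})$. Eliminating the other harmonics, which couple to it at $O(\gamma)$, gives

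$$
4(d+i\gamma wp)\hat Z=-y(d+q)+O(\gamma)+O(\gamma^2|\hat Z|).
$$

Moreover, $\langle U_cB_c\rangle=\frac12\epsilon q\,\mathrm{Im}\hat Z+O(\gamma)+O(\gamma|\hat Z|)$. With $\rho=|d+i\gamma wp|$,

$$
\frac{8\langle U_cB_c\rangle}{\epsilon\gamma}=\frac{wpyq(d+q)}{\rho^2}+O(\rho^{-1}).
$$

This exceeds any given constant once $|d|$ and $\gamma$ are small. Thus $\kappa>\kappa_0$ holds throughout the resonance.

*Comparison with earlier coefficients.* For $\Gamma=r=0$ and $h=f=\cos\tau$, Eq. (B2) describes the conservative frequency shifts. One finds $\langle U_cB_c\rangle=\epsilon Y(c)/16$, with

$$
Y(c)=\frac{2yq^2}d+6c+\frac{4(1-c)^2}z .
$$

In the notation of Refs. [8,10], where $|A_j|=2|R_j|$, this means

$$
\lambda=\frac{3(\epsilon+1)}{\Omega},\qquad \lambda(c_1+c_2)=\frac{\epsilon\,[Y(c)+Y(-c)]}{2\Omega}.
$$

Both published expressions exceed these by exactly $2\epsilon/\Omega$, at every angle. The difference is the frequency shift caused by lowering the mean density by $2\sum_j|R_j|^2$. It disappears if the uniform mode is assigned $Z=-1/4$, which fixes the chemical potential instead of the atom number. With that choice, Eq. (B2) reproduces the published values.

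## Appendix D: Properties of the Coupling

**Proof of (P1).** In this proof, a subscript $n$ denotes the coefficient of $c^n$. All series converge for $|c|<c_r$. Let $D=-d=1-(2\epsilon+1)c-\epsilon c^2$ and factor

$$
\Pi=\Phi\psi,\qquad\Phi=\frac{yq}D,\qquad\psi=wp\,\Xi-J,\qquad\Xi=\frac qD-1 .
$$

The first factor has $\Phi_0=2$, $\Phi_1=4\epsilon+5$ and $\Phi_2=(2\epsilon+1)(\Phi_1+1)$. For $n\ge3$, $\Phi_n=(2\epsilon+1)\Phi_{n-1}+\epsilon\Phi_{n-2}$. Consequently,

$$
(2\epsilon+1)\Phi_{n-1}\le\Phi_n\le(2\epsilon+\tfrac32)\Phi_{n-1}\qquad(n\ge2).
$$

Similarly, $\Xi_0=1$, $\Xi_1=4\epsilon+3$, and $\Xi_n$ increases with $n$. So $(1-c)\Xi$ has nonnegative coefficients.

The coefficients of $w/(1-c)$ are $2^a$ times the partial sums of $\sum_n\binom an$. They are at least one, because the terms with $n\ge1$ start nonnegative, alternate in sign and decrease in size. Multiplying the two series gives $(w\Xi)_n\ge\Xi_n$. Since $b\le0$,

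$$
\psi_0\ge-(2\epsilon+3),\qquad\psi_1\ge4\epsilon^2+11\epsilon+\tfrac{11}2,\qquad\psi_n\ge4\quad(n\ge2).
$$

For $n\ge2$ it follows that

$$
\Pi_n\ge\big[\psi_1-(2\epsilon+3)(2\epsilon+\tfrac32)\big]\Phi_{n-1}+4\Phi_{n-2}\ge5+8=13 .
$$

Each coefficient of $(1-c)/z$ has modulus at most $\nu\equiv(2\epsilon+1)/(\epsilon+1)^2$. The moduli of the coefficients of the bracket in $X$ sum to at most $4+\epsilon$. Thus $|X_n|\le2(4+\epsilon)\nu\le10$, and $s_m=4(\Pi_{2m}+X_{2m})\ge12$.

**Proof of (P2).** By Eq. (4),

$$
G-G_0=2\Pi(c)+2\Pi(-c)-\Pi(1)+2X(c)+2X(-c)+2-12b . \tag{D1}
$$

Let $c_r<c\le1$ and $L(c)=wp+J$. The function $L$ is positive on $[-1,1]$, since $J\ge2c^2-\frac32c+1>0$. From $0<d\le\epsilon cq$,

$$
\Pi(c)\ge\frac{yL(c)}{\epsilon c}+\frac{wpy}{\epsilon^2c^2}.
$$

At the argument $-c$ one has $|q/d|\le\min(2,1/\epsilon c)$ and $L(-c)\le L(c)-4bc$. Using $c(1-c)\le\frac14$,

$$
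\Pi(-c)\ge-\frac{(1-c)L(c)}{\epsilon c}+2b .
$$

Furthermore, $\Pi(1)=2L(1)/\epsilon+2\cdot4^ap/\epsilon^2$. The bound $w\ge4^ay/2$ gives $wy/c^2\ge2\cdot4^a$ and

$$
2L(c)-L(1)\ge2c+\big[4c^2+c+\tfrac52+b(4c+2)\big]\ge4c^2-c+\tfrac12>0 .
$$

The three $\Pi$ terms in Eq. (D1) therefore sum to more than $2p/\epsilon^2+4b$.

In $X(c)+X(-c)$, the parts from the term $\mp\epsilon c$ in the bracket add up to $2\epsilon c[(1+c)/z(-c)-(1-c)/z(c)]\ge0$. The rest of $X(c)$ is nonnegative. The rest of $X(-c)$ is at least $\min(0,8+16b)$, because $c^2-c+2\ge1+c$ and $z(-c)\ge1$. Altogether,

$$
G-G_0>\frac{2p}{\epsilon^2}+\min(2-8b,\ 18+24b).
$$

This is positive for $b\ge-3/4$. If $b<-3/4$, then $\epsilon<1$, and $2p/\epsilon^2>6$ outweighs $18+24b>-6$.

**Proof of (P3).** Equation (4) gives

$$
\begin{aligned}
G_0&=\frac{2\cdot4^ap(\epsilon+1)}{\epsilon^2}+4\epsilon+16+\frac{15-6(1-a)p}{\epsilon},\\
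\tfrac14G(90^\circ)&=2p\big[2^a+(1-a)\nu\big]-5\epsilon-7+\frac4{\epsilon+1}.
\end{aligned}
$$

The first expression increases with $a$, so $G_0\ge4\epsilon+12+9/\epsilon+4/\epsilon^2>24$. From $2^a\le1+a$ and $\nu\le1$ one gets $G(90^\circ)\le20-4\epsilon<G_0$.

At $a=0$,

$$
G_0+G(90^\circ)=16-8\epsilon+\frac9\epsilon+\frac4{\epsilon^2}+\frac{24}{\epsilon+1}-\frac8{(\epsilon+1)^2}. \tag{D2}
$$

This decreases with $\epsilon$ and equals $17/18$ at $\epsilon=3$. A positive $a$ raises the sum by at least $ap[6/\epsilon+8(\ln2-\nu)]$. That bracket is positive, since $\nu\le1$ for $\epsilon\le2$ and $\nu\le5/9$ for $\epsilon\ge2$.

Finally, for $\epsilon\le2/5$ one has $2^a+(1-a)\nu>3/2$, which gives $G(90^\circ)>4$.

**Proof of (P4).** For $\epsilon\ge2/5$, $\theta_r\ge60^\circ$, and the claim follows from (P2) or from the divergence at $\theta_r$.

For $1/6\le\epsilon<2/5$, set $\zeta=10/(2-5\epsilon)\ge60/7$. In this range $-b\ge5(1-a)p/14$, so

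$$
2\Pi(\tfrac12)\ge3p\zeta\big[3^a(\zeta-1)-3+\tfrac{25}{14}(1-a)\big],\qquad\Pi(1)\le p(84\cdot4^a+45).
$$

Using $4^a\le\frac43\,3^a$ and $3^a\ge1+a$,

$$
2\Pi(\tfrac12)-\Pi(1)\ge p\big[82\cdot3^a+45(1-a)-123\big]\ge4p>8 .
$$

The other terms obey $\Pi(-\frac12)=-(4\epsilon+\frac{21}4+3b)/p\ge-3$, $\ X(\frac12)>0$ and $X(-\frac12)\ge3+9b$. Equation (D1) then gives $G(60^\circ)-G_0>10+6b>0$.

## Appendix E: Stability in the Full Field Equation

This appendix uses the stroboscopic reduction familiar from classical Faraday waves [17]. Consider fields near $\Psi=1$ in the Sobolev space $H^2$ of the box, at fixed atom number and modulo global phase. This space is an algebra and $\hat\Gamma$ is bounded. Equation (2) is therefore a Schrödinger equation with a smooth nonlinearity. Its evolution over one drive period $T$ is a smooth map that commutes with translations and inversion.

At $r=r_c$, the linearized map has one multiplier $-1$ for each reciprocal lattice vector on the ring. All other multipliers lie inside the unit circle. They do not accumulate on it: at large $k$ the relative modulation of the mode frequency is $O(1/\epsilon_k)$, so their moduli tend to $e^{-\Gamma_\infty T}<1$.

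The center manifold theorem for maps [18] then provides a locally attracting invariant manifold that respects the symmetries and has the $A_j$ as coordinates. Because the critical multiplier is $-1$, a change of coordinates removes all quadratic terms. By Appendix B, the map over two periods in the variables $\tilde A=A/\sqrt\sigma$ is

$$
\tilde A\mapsto\tilde A+2T\sigma\big[\mathcal V(\tilde A)+O(\sqrt\sigma)\big],
$$

where $\mathcal V$ is the right side of Eq. (1) with $\sigma=1$.

Restrict this map to inversion-symmetric fields with the periodicity of the square lattice. Only two real amplitudes remain, and the square is a nondegenerate zero of $\mathcal V$. The implicit function theorem continues it to an exact fixed point. By uniqueness, this fixed point has the fourfold symmetry of the unit cell.

Its translates form a two-torus of fixed points of the unrestricted map, which accounts for two multipliers equal to one. The remaining multipliers on the center manifold are $1+2T\sigma[\ell+o(1)]$. Here $\ell$ runs over the nonzero eigenvalues found in Sec. IV, taken at $\sigma=1$. There are finitely many and all are negative. The torus is therefore normally attracting, which proves statement 4.

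## Appendix F: Construction of the Auxiliary Function

Regard $G$ as a function of $x=\cos^2\theta$, and suppose that $\theta_r<\pi/N$. Let $x_1\le\dots\le x_{N-1}$ be the numbers $\cos^2(\pi j/N)$ for $j=1,\dots,N-1$. Each nonzero value occurs twice, so

$$
V(x)=\prod_{i=1}^{N-1}(x-x_i)\ge0\qquad(0\le x\le1).
$$

Let $H$ be the Hermite interpolant of $G$ at these nodes. With square brackets denoting divided differences,

$$
H(x)=\sum_{n=0}^{N-2}G[x_1,\dots,x_{n+1}]\prod_{i\le n}(x-x_i).
$$

Define

$$
\xi=\frac{G_0-H(1)}{V(1)},\qquad\Lambda=G[x_1,\dots,x_{N-1},0],\qquad\varphi=H+\xi V .
$$

Since $N\ge3$, one has $\epsilon<2/5$. By (P1) and (P3), all divided differences of $G$ on $[0,c_r^2)$ are then positive and increase with each argument. I show that $\varphi$ has the properties used in Sec. V whenever

$$
0<\xi<\Lambda . \tag{F1}
$$

*Fourier coefficients.* The $q$-binomial theorem gives, for $m<N$,

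$$
C_m(\theta)\equiv\prod_{j=0}^{m-1}2\cos\Big(\theta+\frac{(2j-m+1)\pi}{2N}\Big)=\sum_{l=0}^me^{i(2l-m)\theta}\prod_{n=1}^l\frac{\sin[(m-n+1)\pi/N]}{\sin(n\pi/N)} .
$$

All these coefficients are positive. Pair the factors using $\cos(\theta+\alpha)\cos(\theta-\alpha)=x-\sin^2\alpha$. Each nonconstant product $\prod_{i\le n}(x-x_i)$ is then a positive multiple of $C_m^2$ or $C_mC_{m+2}$, with $m\equiv N-1$ modulo 2.

In particular, $V\propto C_{N-1}^2$ contains every harmonic $\cos2m\theta$ with $m<N$. Hence all $\varphi_m$ are positive. The maximum of $\varphi$ is therefore at $\theta=0$, where it equals $G_0$ by construction.

*Lower bound on $G$.* For $\theta>\theta_r$, the interpolation remainder gives

$$
G-\varphi=\big(G[x_1,\dots,x_{N-1},x]-\xi\big)V(x)\ge(\Lambda-\xi)V(x).
$$

So $G\ge\varphi$, with equality exactly at the nodes. For $\theta\le\theta_r$, (P2) gives $G>G_0\ge\varphi$.

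*Existence of the window.* The ratio $\xi/\Lambda$ is continuous in $\epsilon$ as long as $\theta_r<\pi/N$.

As $\epsilon\to0$, $G_0$ diverges, while $G$ and its derivatives stay bounded on $[0,x_{N-1}]$. Thus $\xi/\Lambda\to+\infty$.

As $\theta_r\to\pi/N$, $G_0$ stays finite, while $H(1)\ge H(x_{N-1})=G(x_{N-1})\to\infty$. Thus $\xi$ becomes negative.

Condition (F1) therefore holds on an open interval in between. For $N=3$ it reduces to Eq. (10).

*Finite damping.* Choose $x_*\in(x_{N-1},c_r^2)$ such that $G>G_0$ on $[x_*,1]$, and repeat the construction with the exact $\kappa$ and $\kappa_0$. By Appendix C, $\kappa>\kappa_0$ on $[x_*,1)$ for small $\gamma$. On $[0,x_*]$, the divided differences of $8p\kappa/\Gamma$ up to order $N-1$ converge uniformly to those of $G$. All the strict inequalities above therefore persist.
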